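# Shuffling into a group language takes boundedly many rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli and Paperman proved that the constrained shuffle problem is in NL for every district group monomial. We give a short elementary proof: the lexicographically least solution has boundedly many descents, so a finite automaton can guess it. Thus the positive instances even form a regular language. A second use of the same pigeonhole argument extends the NL bound from strings to arbitrary DAGs, a case their paper leaves open.

## 1. Background and results

Fix a finite alphabet $A$. A *topological sort* of a DAG lists its vertices so that every edge points forward. If the vertices have labels $\lambda(v)\in A$, a list of vertices *spells* a word.

For a fixed language $K$, the problem $\mathrm{CTS}[K]$ asks whether a given labeled DAG has a topological sort spelling a word of $K$. We call such a sort a *solution*. The *constrained shuffle problem* $\mathrm{CSh}[K]$ is the case of disjoint paths: given strings $w_1,\dots,w_n$, is some interleaving of them in $K$?

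A *district group monomial* is a language

$$K=K_0\,a_1\,K_1\cdots a_m\,K_m,\qquad K_j=\mu_j^{-1}(P_j),$$

where $a_j\in A$, $A_j\subseteq A$, each $\mu_j:A_j^*\to H_j$ is a morphism to a finite group, and $P_j\subseteq H_j$. We fix such a $K$ in Sections 2 and 3.

### Previous work

The result that Amarilli and Paperman call their main technical contribution is the following.

**Main theorem** ([1, Theorem 6.2]). *For every district group monomial $K$, the problem $\mathrm{CSh}[K]$ is in NL.*

Their proof separates rare from frequent letters and then combines:

- an antichain lemma, proved with relational morphisms and the regularity of the commutative closure of a group language [3];
- an insertion lemma, proved with Ramsey's theorem;
- an algorithm for boundedly many strings;
- a second version of the argument, over "slicings" of the input, to handle $m>0$.

This is the only earlier proof I know, although I could not search the literature.

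### What is new

We prove a stronger statement without these ingredients.

**Theorem A.** *For every district group monomial $K$, the language*

$$\{\,w_1\#\cdots\#w_n : \text{some interleaving of }w_1,\dots,w_n\text{ is in }K\,\}$$

*is regular. In particular, $\mathrm{CSh}[K]$ is in deterministic logspace, and hence in NL.*

**Section 2 is the entire proof.** The remaining sections are supplements. Section 3 proves the following extension, left open in [1, Section 6].

**Theorem B.** *For every district group monomial $K$, the problem $\mathrm{CTS}[K]$ is in NL.*

Section 4 deduces the classification of semiautomata in [1, Theorem 6.1], now for DAGs as well as strings.

**Credit for ideas.** Lemma 1 is a variant of the folklore pigeonhole argument on prefix products. Lexicographically least representatives are standard in trace theory [2]. Keeping one register per round of a schedule is familiar from context-bounded verification [6]. The closest antecedent of Lemma 2 is the insertion lemma of [1], which bounds the number of alternations between two parts of an instance.

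## 2. Proof of the main theorem

**Lemma 1 (switching).** *Consider a product $x_1\cdots x_N$ in a finite group $H$. Suppose that at least $|H|$ factors are marked, and that each marked factor has a proposed replacement in $H$. Then some nonempty set of these replacements leaves the product unchanged.*

*Proof.* For $0\le k\le |H|$, let $p_k$ be the product after replacing the first $k$ marked factors. By pigeonhole, $p_k=p_l$ for some $k<l$.

Consider the segment from the $(k+1)$-st marked factor to the $l$-th. Let $\beta$ be its original product, and $\beta'$ its product after replacing all its marked factors. Then $p_k=\alpha\beta\gamma$ and $p_l=\alpha\beta'\gamma$ for the same $\alpha,\gamma\in H$. Hence $\beta=\beta'$, and we make just the replacements in this segment. ∎

Call a DAG *numbered* if its vertices are $1,\dots,N$ and $u<v$ for every edge $u\to v$. Put

$$r_j=2|H_j|-1,\qquad r=m+r_0+\dots+r_m .$$

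**Lemma 2 (few descents).** *Suppose a numbered DAG has a solution. Write its lexicographically least solution, as a sequence of vertex numbers, in the form*

$$\sigma=\sigma_0\,v_1\,\sigma_1\cdots v_m\,\sigma_m,$$

*where $\sigma_j$ spells a word of $K_j$ and $v_j$ has label $a_j$. Then each $\sigma_j$ is a concatenation of $r_j$ increasing sequences, possibly empty. Hence $\sigma$ is a concatenation of $r$ increasing sequences.*

*Proof.* A *descent* is a pair of consecutive entries $u,v$ with $u>v$. No edge joins these two vertices: the numbering excludes $u\to v$, and the fact that $\sigma$ is a topological sort excludes $v\to u$. So swapping the entries of one or more disjoint descents gives a lexicographically smaller topological sort.

Suppose $\sigma_j$ has at least $2|H_j|-1$ descents. Taking every other one gives $|H_j|$ disjoint descents. Write the $\mu_j$-image of the word spelled by $\sigma_j$ as a product in which each chosen descent $u,v$ contributes one marked factor $\mu_j(\lambda(u)\lambda(v))$. Propose $\mu_j(\lambda(v)\lambda(u))$ as its replacement.

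By Lemma 1, we can swap a nonempty set of these descents without changing the image. The modified $\sigma_j$ still spells a word over $A_j$, and therefore a word of $K_j$. This gives a smaller solution, a contradiction.

So $\sigma_j$ has at most $r_j-1$ descents. Cut it at each of them. ∎

**Proof of Theorem A.** Since $K$ is regular, there is a morphism $\eta:A^*\to M$ to a finite monoid with $K=\eta^{-1}(\eta(K))$.

Define a nondeterministic finite automaton whose state consists of $r$ registers $z_1,\dots,z_r\in M$, initially the identity, and a pointer $c\in\{1,\dots,r\}$, initially $1$.

- On a letter $a\in A$, it moves the pointer to any $c'\ge c$ and sets $z_{c'}:=z_{c'}\,\eta(a)$.
- On $\#$, it resets the pointer to $1$.
- At the end, it accepts if $z_1\cdots z_r\in\eta(K)$.

A computation on $w_1\#\cdots\#w_n$ amounts to a choice of factorizations $w_i=w_{i,1}\cdots w_{i,r}$, where $w_{i,c}$ is the possibly empty part of $w_i$ sent to register $c$. The computation accepts exactly when

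$$(w_{1,1}\cdots w_{n,1})\,(w_{1,2}\cdots w_{n,2})\cdots(w_{1,r}\cdots w_{n,r})\in K. \tag{1}$$

This word is an interleaving of the strings, so every accepted instance is positive.

Conversely, take a positive instance and number its letter occurrences from left to right. By Lemma 2, it has a solution $\rho_1\cdots\rho_r$ with each $\rho_c$ increasing. Let $w_{i,c}$ be the part of $w_i$ that lies in $\rho_c$. Since a solution respects the order of each string, $w_i=w_{i,1}\cdots w_{i,r}$. Since $\rho_c$ is increasing, it spells $w_{1,c}\cdots w_{n,c}$. Thus (1) holds, and the automaton accepts.

The language is therefore regular. If the input is presented as a graph of disjoint paths, we convert it to strings in logspace by following the path from each source. ∎

## 3. Arbitrary DAGs

We now prove Theorem B. We give a deterministic logspace algorithm with an oracle for directed reachability. This suffices because $\mathrm{L}^{\mathrm{NL}}=\mathrm{NL}$, a standard consequence of $\mathrm{NL}=\mathrm{coNL}$ [5].

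With the oracle, we can order the vertices by their number of ancestors, breaking ties by name. So we may assume that the DAG is numbered.

### Step 1: Encode solutions as colorings

Allocate the colors $1,\dots,r$ in order: $r_0$ colors to $K_0$, one to $a_1$, then $r_1$ to $K_1$, and so on. Choose distinct *pivots* $v_1,\dots,v_m$ with labels $a_1,\dots,a_m$. Give each vertex $v$ a list $C(v)$ of allowed colors:

- the pivot $v_j$ is allowed only the color allocated to $a_j$;
- any other vertex $v$ is allowed the colors of every $K_j$ with $\lambda(v)\in A_j$.

A coloring $c$ is *admissible* if $c(v)\in C(v)$ for every vertex and $c(u)\le c(v)$ for every edge $u\to v$. Listing the vertices by color, with ties broken by number, then gives a topological sort. An admissible coloring is *good* if, for each $j$, the part of this sort with the colors of $K_j$ spells a word of $K_j$.

A good coloring gives a solution. Conversely, if a solution exists, Lemma 2 gives pivots and a good coloring: color each vertex by the increasing sequence that contains it.

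Goodness can be read off a single group product. Let

$$\Gamma=H_0^{r_0}\times\dots\times H_m^{r_m},$$

with one coordinate for each non-pivot color. For a color $i\in C(v)$ allocated to $K_j$, let $g(v,i)\in\Gamma$ have $\mu_j(\lambda(v))$ in coordinate $i$ and the identity elsewhere. For a pivot, let $g(v,i)=1$. Define

$$\operatorname{val}(c)=g(1,c(1))\cdots g(N,c(N)).$$

An admissible $c$ is good exactly when, for each $j$, the ordered product of the $r_j$ coordinates of $\operatorname{val}(c)$ allocated to $K_j$ lies in $P_j$.

### Step 2: Almost all vertices can be colored greedily

Let $f_v(i)$ be the least color in $C(v)$ that is at least $i$, or $\infty$ if there is none. In particular, $f_v(\infty)=\infty$. The *greedy coloring* for the lists $C$ is defined recursively by

$$c^*(v)=f_v\Big(\max_{u\to v}c^*(u)\Big),$$

where an empty maximum is $1$. It is admissible whenever it avoids $\infty$.

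**Lemma 3.** *If a good coloring exists, then we can shrink fewer than $|\Gamma|$ of the lists to singletons so that the greedy coloring is good.*

*Proof.* Take a good coloring $c$ minimizing $\sum_v c(v)$. Put

$$d(v)=f_v\Big(\max_{u\to v}c(u)\Big)\le c(v),\qquad D=\{v:d(v)<c(v)\}.$$

Replacing $c$ by $d$ on any subset of $D$ gives an admissible coloring $c'$, because every edge $u\to v$ satisfies

$$c'(u)\le c(u)\le d(v)\le c'(v).$$

If $|D|\ge|\Gamma|$, Lemma 1 gives a nonempty subset of $D$ on which this replacement preserves $\operatorname{val}(c)$. The resulting coloring is good and has a smaller sum, a contradiction. Hence $|D|<|\Gamma|$.

Shrink $C(v)$ to $\{c(v)\}$ for each $v\in D$. By induction on $v$, the greedy coloring for the new lists is $c$. ∎

### Step 3: The algorithm

Try every choice of pivots and every way of shrinking fewer than $|\Gamma|$ lists to singletons. Each choice takes $O(\log N)$ bits. Accept if, for some choice, the greedy coloring avoids $\infty$ and is good. This is correct by Step 1 and Lemma 3.

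Given access to the greedy colors, the test is one pass through the vertices, accumulating the product in $\Gamma$. It remains to compute those colors.

Consider the graph with nodes $(v,i)$, where $v$ is a vertex and $i\in\{1,\dots,r,\infty\}$. For each edge $u\to v$ and each $i$, it has an arc

$$(u,i)\longrightarrow(v,f_v(i)).$$

Declare every $(v,f_v(1))$ a start node. Each $f_v$ is nondecreasing and so commutes with maxima. By induction on $v$, the color $c^*(v)$ is therefore the largest $i$ such that $(v,i)$ is reachable from a start node. This graph is constructible in logspace, so the oracle supplies $c^*(v)$. This proves Theorem B. ∎

## 4. The classification of semiautomata

For completeness, we derive the classification for which [1] uses its main theorem. The deduction and the hardness construction follow [1], which builds on Warmuth and Haussler [9]. The upper bound for DAGs is new.

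Fix a semiautomaton with transition monoid $M$. In its *multi-letter* CTS and CSh problems, vertices are labeled by words. The input also contains pairs $(q,F)$, each consisting of a state and a set of states. The spelled word must take each such $q$ into the corresponding $F$.

Choose $\omega\ge1$ such that $x^\omega$ is idempotent for all $x\in M$. For $x,y\in M$, write $e=(xy)^\omega$ and $f=(yx)^\omega$. By definition, $M\in\mathbf{DO}$ if $efe=e$ for all $x,y$, and $M\in\mathbf{DS}$ if $(efe)^\omega=e$ for all $x,y$.

**Corollary.** *Both multi-letter problems are in NL if $M\in\mathbf{DO}$. Both are NP-complete if $M\notin\mathbf{DS}$.*

We use three classical facts.

1. Every language recognized by a monoid in $\mathbf{DO}$ is a finite union of district group monomials [8].
2. Finite monoids are stable: $p\in MpqM$ implies $pM=pqM$ [7].
3. Given positive integers $n_1,\dots,n_k,B$ in unary with $\sum n_i=\ell B$, it is NP-hard to decide whether the $n_i$ can be split into $\ell$ classes of sum $B$. This problem includes 3-PARTITION [4].

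*Proof of the upper bound.* The input pairs specify one of finitely many subsets $P\subseteq M$. Replace each label by its image in $M$. The target language then consists of the words over the alphabet $M$ whose product lies in $P$. Apply fact 1, followed by Theorem A for strings or Theorem B for DAGs.

*Proof of NP-completeness.* Membership in NP is clear, so it suffices to prove hardness for strings.

Given an instance of fact 3, take the strings $a^{n_i}b^{n_i}$ together with $z=(b^Ba^{B+1}b)^\ell$. To turn $z$ into a word of $(ab)^*$, we must insert an initial $a$ and separate every two equal adjacent letters. These insertions spell $(a^Bb^B)^\ell$ and use all the available letters. So an interleaving in $(ab)^*$ exists exactly when $(a^Bb^B)^\ell$ is an interleaving of the $a^{n_i}b^{n_i}$.

A partition clearly gives such an interleaving. Conversely, after each block $a^Bb^B$, equally many $a$'s and $b$'s have been read. Every string is then either untouched or finished, so the blocks define a partition.

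Now choose $x,y\in M$ with $(efe)^\omega\ne e$. Put $s=ex$ and $t=y(xy)^{2\omega-1}$. Then

$$st=e,\qquad ts=f,\qquad sts=s,\qquad tst=t.$$

Suppose that both $st\in Ms^2M$ and $ts\in Mt^2M$. These identities and fact 2 give $s^2M=sM=stM$ and $t^2M=tM=tsM$. Hence

$$efeM=st^2s^2tM=st^2sM=stM=eM.$$

Iterating gives $(efe)^\omega M=eM$. Since $(efe)^\omega$ is idempotent, $e=(efe)^\omega e=(efe)^\omega$, a contradiction. After exchanging $s$ and $t$ if necessary, we may therefore assume $st\notin Ms^2M$.

Define a morphism by $\theta(a)=s$ and $\theta(b)=t$. Any interleaving $w$ of our strings is nonempty and has equally many $a$'s and $b$'s. If $w\in(ab)^*$, then $\theta(w)=st$. Conversely, if $\theta(w)=st$, then $\theta(wab)=st$, so $wab$ has no factor $aa$. Every $a$ in $w$ is then followed by a $b$ in $w$, and counting gives $w\in(ab)^*$.

Finally, replace the labels $a$ and $b$ by fixed words with images $s$ and $t$. Require the total image to be $st$ by supplying the pair $(q,\{q\cdot st\})$ for every state $q$. This completes the reduction. ∎
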